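\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Bc}{\overline{B}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Jacobians of weak-* limits of BV homeomorphisms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We give a short proof of Petr's theorem that, in dimensions two and three, a weak-* limit of sense-preserving $BV$ homeomorphisms has nonnegative Jacobian almost everywhere. The main step is an elementary estimate between the dyadic level sets of the displacement $|g(x)-x|$ of a sense-reversing homeomorphism $g$.

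\section{Introduction}

The purpose of this note is to simplify the proof that orientation survives weak-* convergence of $BV$ homeomorphisms. The problem comes from Nonlinear Elasticity \cite{Ball}. Admissible deformations are injective and keep the orientation, but the limit of a minimizing sequence may be neither injective nor continuous. One would still like to control the sign of its Jacobian.

Hencl and Mal\'y \cite{HM} proved that a sense-preserving $W^{1,p}$ homeomorphism has $J_f\ge0$ almost everywhere if $n\le3$ and $p\ge1$, or if $p>\lfloor n/2\rfloor$. Hencl and Onninen \cite{HO} extended this to weak limits. For $n\ge4$ the conclusion fails already for a single $W^{1,1}$ homeomorphism \cite{HV}.

For $p=1$, the argument of \cite{HO} depends on equi-integrability of the gradients, which is not available for a bounded sequence in $BV$. Petr \cite{Petr} recently overcame this difficulty and obtained the following two theorems.

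\begin{theorem}\label{thm:single}
If $\Omega\subset\R^n$ is a domain, $n\in\{2,3\}$, then every sense-preserving homeomorphism $f\in BV(\Omega,\R^n)$ satisfies $J_f\ge0$ almost everywhere.
\end{theorem}

\begin{theorem}\label{thm:main}
Suppose that $\Omega\subset\R^n$ is a domain, $n\in\{2,3\}$, and that homeomorphisms $f_k\in BV(\Omega,\R^n)$ converge weakly-* in $BV$ to $f\in BV(\Omega,\R^n)$. If each of the sets $\{J_{f_k}>0\}$ has positive measure, then $J_f\ge0$ almost everywhere. If $n=2$, then in addition $f$ has a representative which is differentiable almost everywhere.
\end{theorem}

We prove both theorems in full, using only textbook facts about the degree and $BV$ functions. In \cite{Petr} they have separate proofs. The second one requires an inductive construction of partitions (the Mountain Range Lemma), counting arguments for cubes and lines, and a selection of a side, a component and a sign along a set of scales of positive upper density. Here both statements about the Jacobian follow from Lemma~\ref{lem:layers}, whose proof needs only the linking number, Chebyshev's inequality and Fubini's theorem.

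Several ideas are borrowed. The use of the linking number is due to \cite{HM}, and its combination with a blow-up of the sequence to \cite{HO}. The plan of placing links at all positions and on many dyadic scales, so that each scale costs a fixed amount of variation, is Petr's. Our contribution is to tell the scales apart by the \emph{values} of the displacement, so that their costs are paid on disjoint sets. Working between two level sets is itself a classical device, as in Maz'ya's truncation method \cite{Mazya} and in the blow-up argument of Fonseca and M\"uller \cite{FM}.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:sign} contains the main estimate and the proof of Theorem~\ref{thm:single}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:limits}.

\subsection{Geometric intuition}

Blow up at a point where $J_f<0$ and compose with the inverse of the derivative. This produces sense-reversing homeomorphisms $g$ whose displacement $v(x)=|g(x)-x|$ is arbitrarily small in $L^1$, while its variation stays bounded.

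Such a $g$ changes the sign of linking numbers. Hence every copy of a fixed link, scaled to size $t$, contains a point where $v\ge t/2$. On the other hand, $v\le t/8$ at most points. Thus most translates of a curve which runs through the link have to cross the layer $\{t/8<v<t/4\}$. The height of the crossing and the length of the curve are both comparable to $t$. After averaging over the translates, we find that the layer carries an amount of variation bounded below independently of $t$. The layers for $t=\frac12,\frac14,\dots,2^{-N}$ are disjoint, so the variation is at least a constant times $N$. For large $N$ this is a contradiction.

\section{Preliminaries}\label{sec:prelim}

From now on $n\in\{2,3\}$ and $\Omega\subset\R^n$ is a domain. We write $B(x,r)$ and $\Bc(x,r)$ for open and closed balls, $B_r=B(0,r)$, $\Sph=\partial B_1$, and $|E|$ for the Lebesgue measure of $E$. Vectors and matrices carry the Euclidean norm. A \emph{homeomorphism} is a continuous injective map $\Omega\to\R^n$. Such a map is open by invariance of domain.

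\subsection{Degree}

The degree of a continuous map between closed connected oriented manifolds of equal dimension is invariant under homotopy and multiplicative under composition. For a smooth map it is the signed number of preimages of a regular value \cite[Chapter 5]{Hirsch}.

If $g:\Omega\to\R^n$ is a homeomorphism and $\Bc(x,r)\subset\Omega$, then the map
\begin{equation}\label{eq:sphere}
\Sph\to\Sph,\qquad \omega\mapsto\frac{g(x+r\omega)-g(x)}{|g(x+r\omega)-g(x)|},
\end{equation}
has degree $\deg(g,g(x),B(x,r))=\pm1$, and this number does not depend on the ball \cite{FG}. We call $g$ \emph{sense-preserving} if it is $1$ and \emph{sense-reversing} if it is $-1$. Composing $g$ on either side with an invertible affine map multiplies this number by the sign of the determinant.

\subsection{Linking number}

For $n=2$ let $K_1=\Sph$ and $K_2=\{0\}$. For $n=3$ take the linked circles
\[
K_1=\{(\cos a,\sin a,0):a\in\R\},\qquad K_2=\{(1+\cos b,0,\sin b):b\in\R\}.
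\]
In both cases $K_1\cup K_2\subset\Bc_2$ and $\operatorname{dist}(K_1,K_2)=1$. The \emph{linking number} of this pair is the degree of
\[
\lambda:K_1\times K_2\to\Sph,\qquad \lambda(p,q)=\frac{p-q}{|p-q|}.
\]
It equals $\pm1$, because $e_1$ is a regular value whose only preimage is $(e_1,0)$.

We fix a piecewise smooth unit speed curve
\begin{equation}\label{eq:gamma}
\gamma:[0,\ell]\to\Bc_2,\qquad \gamma(0)=0,\qquad K_1\cup K_2\subset\gamma([0,\ell]),\qquad \ell\le14.
\end{equation}
To obtain it, go once around $K_2$ (if $n=3$), then straight from $0$ to $e_1$, and then once around $K_1$. The length is at most $4\pi+1$.

The next lemma is a form of the known fact that sense-reversing homeomorphisms change the sign of the linking number, see \cite[Proposition 4.1]{HM}. We include a proof.

\begin{lemma}\label{lem:link}
Let $g:\Omega\to\R^n$ be a sense-reversing homeomorphism and let $\Bc(x,2t)\subset\Omega$. Then $|g(y)-y|\ge t/2$ for some $y\in x+t(K_1\cup K_2)$.
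\end{lemma}

\begin{proof}
Replacing $g$ by $z\mapsto(g(x+tz)-x)/t$, we may assume that $x=0$ and $t=1$. For distinct $p,q\in\Bc_2$ put
\[
G(p,q)=\frac{g(p)-g(q)}{|g(p)-g(q)|}.
\]
If the lemma fails, then on $K_1\times K_2$ we have $|(g(p)-g(q))-(p-q)|<1\le|p-q|$. The segment from $g(p)-g(q)$ to $p-q$ therefore misses $0$, and $G|_{K_1\times K_2}$ is homotopic to $\lambda$.

Now consider the homotopy
\[
G\bigl((1-s)p+s\lambda(p,q),\,(1-s)q\bigr),\qquad (p,q)\in K_1\times K_2,\quad s\in[0,1].
\]
It is well defined, since the two arguments lie in $\Bc_2$ and differ by a positive multiple of $p-q$. It joins $G|_{K_1\times K_2}$ to $\sigma\circ\lambda$, where $\sigma=G(\cdot,0)|_{\Sph}$ is the map \eqref{eq:sphere} and has degree $-1$. Hence $\deg\lambda=-\deg\lambda$, which is impossible.
\end{proof}

\subsection{BV}

All facts in this subsection can be found in \cite[Chapters 1--3]{AFP}. For $u\in BV(\Omega,\R^m)$, we denote by $|Du|$ the total variation measure of $Du$ and by $\nabla u$ the density of the absolutely continuous part of $Du$. If $m=n$, then $J_u=\det\nabla u$.

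The function $v=|u|$ belongs to $BV(\Omega)$, and $|Dv|(\Omega)\le|Du|(\Omega)$. If $B(x,r+\varepsilon)\subset\Omega$, then the standard mollification $u_\varepsilon$ satisfies
\begin{equation}\label{eq:moll}
\int_{B(x,r)}|u_\varepsilon|\le\int_{B(x,r+\varepsilon)}|u|,\qquad
\int_{B(x,r)}|\nabla u_\varepsilon|\le|Du|(B(x,r+\varepsilon)).
\end{equation}
If $u$ is continuous, then $u_\varepsilon\to u$ locally uniformly. By the Calder\'on--Zygmund theorem \cite[Theorem 3.83]{AFP}, every $u\in BV(\Omega,\R^m)$ satisfies
\begin{equation}\label{eq:CZ}
\lim_{r\to0}\frac1{r^{n+1}}\int_{B(x_0,r)}|u(x)-u(x_0)-\nabla u(x_0)(x-x_0)|\,dx=0
\end{equation}
at almost every $x_0\in\Omega$.

Weak-* convergence of $f_k$ to $f$ in $BV$ means that $f_k\to f$ in $L^1$ and $\int\phi\,dDf_k\to\int\phi\,dDf$ for all $\phi\in C_c(\Omega)$. By the Banach--Steinhaus theorem it implies
\begin{equation}\label{eq:bounded}
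\sup_k|Df_k|(K)<\infty\qquad\text{for every compact }K\subset\Omega.
\end{equation}
Whenever \eqref{eq:bounded} holds, a subsequence of the measures $|Df_k|$ converges locally weakly-* to a Radon measure $\mu$ on $\Omega$. Along this subsequence
\begin{equation}\label{eq:usc}
\limsup_{k\to\infty}|Df_k|(K)\le\mu(K)\qquad\text{for every compact }K\subset\Omega.
\end{equation}
Like every Radon measure, $\mu$ satisfies
\begin{equation}\label{eq:density}
\limsup_{r\to0}r^{-n}\mu(\Bc(x_0,r))<\infty\qquad\text{for almost every }x_0\in\Omega.
\end{equation}

\subsection{Differentiability in two dimensions}

Stepanov's theorem \cite[3.1.9]{Federer} says that a map $u:\Omega\to\R^m$ is differentiable at almost every point $x$ at which $\limsup_{y\to x}|u(y)-u(x)|/|y-x|<\infty$. We will combine it with an oscillation estimate. In \cite{Petr} such an estimate is derived from results of \cite{HKO,DS} on the inverse map. The classical argument on concentric circles gives it directly.

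\begin{lemma}\label{lem:osc}
Let $n=2$, let $h\in BV(\Omega,\R^2)$ be a homeomorphism and let $\Bc(x,2r)\subset\Omega$. Then
\[
r\diam h(B(x,r))\le|Dh|(\Bc(x,2r)).
\]
\end{lemma}

\begin{proof}
Let $r<s<2r$. Since $h$ is open, the diameter of $h(\Bc(x,s))$ is attained at two points of $h(\partial B(x,s))$. Hence $\diam h(B(x,r))\le\diam h(\partial B(x,s))$. The diameter of a smooth curve is at most its length, so \eqref{eq:moll} gives
\[
\int_r^{2r}\diam h_\varepsilon(\partial B(x,s))\,ds\le\int_{B(x,2r)}|\nabla h_\varepsilon|\le|Dh|(B(x,2r+\varepsilon)).
\]
Let $\varepsilon\to0$ and use that $h_\varepsilon\to h$ uniformly on $\Bc(x,2r)$.
\end{proof}

\section{The sign of the Jacobian in $BV$}\label{sec:sign}

\subsection{The new tool}

\begin{lemma}[Layer Lemma]\label{lem:layers}
Let $g\in BV(B_3,\R^n)$ be a sense-reversing homeomorphism, let $v(x)=|g(x)-x|$ and let $N\in\N$. Then
\[
\int_{B_3}v\le2^{-N-3}\qquad\text{implies}\qquad|Dv|(B_3)\ge\frac N{56}.
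\]
\end{lemma}

\begin{proof}
Since $v$ is continuous, we can choose $\varepsilon\in(0,1)$ so that the smooth nonnegative function $w=v_\varepsilon$ satisfies $|w-v|\le2^{-N-2}$ on $B_2$. Fix $t\in\{2^{-1},2^{-2},\dots,2^{-N}\}$ and set
\[
E_t=\{x\in B_1:w(x)\le t/8\},\qquad U_t=\{y\in B_2:t/8<w(y)<t/4\}.
\]
By Chebyshev's inequality and \eqref{eq:moll}, $|B_1\setminus E_t|\le\frac8t\,2^{-N-3}\le1$. As $|B_1|>3$, we get $|E_t|\ge2$.

Let $x\in E_t$. By \eqref{eq:gamma}, the curve $s\mapsto x+t\gamma(s)$ stays in $\Bc(x,2t)\subset B_2$ and has speed $t$. It starts at $x$, where $w\le t/8$. By Lemma~\ref{lem:link} it visits a point where $v\ge t/2$, and there $w\ge t/4$. So it has an open subarc in $U_t$ along which $w$ passes from $t/8$ to $t/4$. Consequently
\[
\frac t8\le t\int_0^\ell\bigl(\chi_{U_t}|\nabla w|\bigr)(x+t\gamma(s))\,ds.
\]
Divide by $t$ and integrate over $x\in E_t$. Fubini's theorem and the translation invariance of Lebesgue measure give
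\[
\frac14\le\int_0^\ell\int_{E_t}\bigl(\chi_{U_t}|\nabla w|\bigr)(x+t\gamma(s))\,dx\,ds\le14\int_{U_t}|\nabla w|.
\]
The $N$ sets $U_t$ are pairwise disjoint. Summing over $t$ and using \eqref{eq:moll}, we obtain
\[
\frac N{56}\le\int_{B_2}|\nabla w|\le|Dv|(B_3).\qedhere
\]
\end{proof}

\subsection{The blow-up}

\begin{proposition}\label{prop:blowup}
Let $f_k\in BV(\Omega,\R^n)$ be sense-preserving homeomorphisms which satisfy \eqref{eq:bounded} and converge in $L^1$ to $f\in BV(\Omega,\R^n)$. Then $J_f\ge0$ almost everywhere.
\end{proposition}

\begin{proof}
Pass to a subsequence and take $\mu$ as in \eqref{eq:usc}. Almost every $x_0\in\Omega$ satisfies both \eqref{eq:CZ}, with $u=f$, and \eqref{eq:density}. Suppose that $A=\nabla f(x_0)$ has negative determinant at such a point. For small $r>0$ and $y\in B_3$ put
\[
g_{k,r}(y)=A^{-1}\,\frac{f_k(x_0+ry)-f(x_0)}r,\qquad v_{k,r}(y)=|g_{k,r}(y)-y|.
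\]
Each $g_{k,r}$ is a sense-reversing $BV$ homeomorphism. A change of variables, the $L^1$ convergence and \eqref{eq:usc} yield
\begin{align*}
\limsup_{k\to\infty}\int_{B_3}v_{k,r}&\le\frac{|A^{-1}|}{r^{n+1}}\int_{B(x_0,3r)}|f(x)-f(x_0)-A(x-x_0)|\,dx,\\
\limsup_{k\to\infty}|Dv_{k,r}|(B_3)&\le\frac{|A^{-1}|}{r^n}\,\mu(\Bc(x_0,3r))+\sqrt n\,|B_3|.
\end{align*}
By \eqref{eq:CZ}, the first right-hand side tends to $0$ as $r\to0$. By \eqref{eq:density}, there is $N\in\N$ such that the second is less than $N/56$ for all small $r$. Choosing first $r$ small and then $k$ large, we get $\int_{B_3}v_{k,r}\le2^{-N-3}$ and $|Dv_{k,r}|(B_3)<N/56$. This contradicts Lemma~\ref{lem:layers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Apply Proposition~\ref{prop:blowup} to the constant sequence $f_k=f$.
\end{proof}

\section{Weak-* limits of $BV$ homeomorphisms}\label{sec:limits}

\subsection{The sign of the Jacobian}

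\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Suppose that some $f_k$ is sense-reversing. Theorem~\ref{thm:single}, applied to $f_k$ followed by a reflection, then gives $J_{f_k}\le0$ almost everywhere, contrary to the hypothesis. So every $f_k$ is sense-preserving. Weak-* convergence implies \eqref{eq:bounded}, and Proposition~\ref{prop:blowup} gives $J_f\ge0$ almost everywhere.
\end{proof}

\subsection{Differentiability in two dimensions}

Once Lemma~\ref{lem:osc} is available, we pass to the limit in the same way as \cite{Petr}.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Pass to a subsequence for which \eqref{eq:usc} holds and $f_k\to f$ outside a null set $Z$. If $\Bc(x,2r)\subset\Omega$, then Lemma~\ref{lem:osc} gives
\begin{equation}\label{eq:limitosc}
|f(y)-f(z)|\le\frac{\mu(\Bc(x,2r))}r\qquad\text{for all }y,z\in B(x,r)\setminus Z.
\end{equation}
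In particular, $f$ is locally essentially bounded. Define
\[
f^*(y)=\limsup_{\rho\to0}\frac1{|B_\rho|}\int_{B(y,\rho)}f,
\]
with the upper limit taken in each coordinate. Then $f^*$ is finite everywhere and equals $f$ almost everywhere. Averaging \eqref{eq:limitosc} over small balls shows that each coordinate of $f^*$ obeys the same bound for all $y,z\in B(x,r)$. For $y\ne x$ close to $x$, we take $z=x$ and $r=2|y-x|$ to get
\[
\frac{|f^*(y)-f^*(x)|}{|y-x|}\le2\sqrt2\,\frac{\mu(\Bc(x,2r))}{r^2}.
\]
By \eqref{eq:density}, for almost every $x$ the right-hand side stays bounded as $y\to x$. Stepanov's theorem shows that $f^*$ is differentiable almost everywhere.
\end{proof}

\end{document}
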